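# Rawlsian Assignments: A Characterization and Sharp Large-Market Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demeulemeester and Pereyra showed that every assignment problem has a unique Rawlsian assignment, and that the resulting rule is efficient and anonymous. We strengthen this to a characterization. The Rawlsian rule is the only rule that protects the single worst-off agent and is consistent when agents settle the worst parts of their lotteries. Neither axiom can be replaced by the properties previously known. The proof gives a local test for the Rawlsian assignment, which we apply to random markets. Under uniform preferences, the expected share of agents who do worse than their $k$-th choice is $(1-k/n)^n+O(k^2e^{-2k})$, and the error term has the best possible order. The expected maximum rank is $\ln n+1.0772\ldots$, up to a tiny oscillation that we compute. In every Plackett–Luce market we identify the maximum rank and show that the expected average rank is within an absolute constant factor of the optimum.

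JEL classification: C78, D63.

## 1 Introduction

Consider $n$ families who must divide $n$ apartments by lottery, using only their rankings. Demeulemeester and Pereyra (2022), henceforth DP, propose an egalitarian solution. It lexicographically minimizes the probabilities of receiving a last choice, then those of receiving one of the last two choices, and so on. Their main result is that this *Rawlsian assignment* is unique, sd-efficient and anonymous. They also show that the rule is consistent and group lower invariant.

Their uniqueness result takes the whole lexicographic criterion as given. We first ask whether the criterion follows from simpler requirements. We show that the four properties above do not imply it, and that two others do. The first, **maximin**, concerns only the worst-off agent. The second, **tail consistency**, says that if agents settle the worst parts of their lotteries, applying the rule to what is left changes nothing. Efficiency and anonymity become consequences rather than assumptions. The key step is that the Rawlsian assignment is the only one at which no exchange relieves its most burdened participant.

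We then use this local condition in large markets. For uniformly random preferences, DP bound the expected maximum rank asymptotically by $\lfloor\ln n\rfloor+2.77026$, and their simulations suggest a value near $\ln n+1$. We determine it up to $o(1)$. We also show that the Rawlsian assignment is almost optimal at all large rank cutoffs at once. In particular its average rank stays bounded, although it gives absolute priority to the worst-off.

Finally, we drop uniformity and allow objects to differ arbitrarily in popularity, as in the correlated simulations of DP. With high probability, the maximum rank is exactly the first $k$ at which every object is among someone's top $k$ choices.

Section 2 reviews earlier work. Sections 3 and 4 give the model and the local condition. Section 5 contains the characterization, Section 6 treats large markets, and Section 7 concludes. Omitted proofs are in the Appendix.

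## 2 Related Literature

The ordinal model and sd-efficiency are due to Bogomolnaia and Moulin (2001), and the consistency notion used by DP to Han (2016). Other egalitarian criteria are studied by Afacan and Dur (2024), Duddy (2025), and Ekici, Ertemel and Yenmez (2026). The last paper characterizes a pairwise fairness notion for deterministic allocations, which is a different solution from ours.

Cycle conditions for optimality are classical in network flows; see Frank and Murota (2019) for lexicographically fair flows. Deriving a lexicographic solution from consistency goes back to Sobolev (1975) and to Lensberg's work on bargaining (see Thomson and Lensberg, 1989). Section 5 adapts these ideas to the criterion of DP.

Erdős and Rényi (1964) showed that isolated vertices are the last obstacle to a perfect matching when edges are independent. Pferschy (1996) and Spivey (2011) study the bottleneck assignment problem with independent costs. Proposition 5 is a counterpart for ranks, which are dependent. Parviainen (2004) and Nikzad (2022) show that the *minimum* average rank is bounded in uniform markets, and Ortega and Klein (2023) compare the average and maximum ranks of several rules. These results do not bound the average rank of the Rawlsian rule.

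A Plackett–Luce list is a weighted sample without replacement. Its inclusion events can be positively correlated (Alexander, 1989; see also Ben-Hamou, Peres and Salez, 2018). We therefore prove the tail bounds we need directly.

## 3 Primitives and definitions

There is a set $I$ of $n$ agents and a set $O$ of $n$ objects. Preferences are strict, and $r_{io}$ is the position of $o$ in the list of $i$.

Consistency axioms refer to problems in which part of the allocation has already been made. A **problem** is therefore a preference profile together with demands $d\in[0,1]^I$ and supplies $q\in[0,1]^O$ of equal total. It is **standard** if all demands and supplies equal one. The reduced problems of DP correspond to demands in $\{0,1\}$. An **assignment** is a nonnegative matrix $x$ with row sums $d$ and column sums $q$. Agent $i$ **holds** $o$ if $x_{io}>0$. A **rule** selects an assignment for each problem.

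Let
$$b_i^x(k)=1-\sum_{o:\,r_{io}<k}x_{io}.$$
In a standard problem, this is the probability that $i$ receives her $k$-th choice or worse. The vector $B^x$ lists the numbers $b_i^x(n)$ in non-increasing order, then the numbers $b_i^x(n-1)$ in non-increasing order, and so on. An assignment is **Rawlsian** if it lexicographically minimizes $B^x$. One exists by compactness.

We recall the four properties established by DP.

- *Sd-efficiency*: no $y$ different from the selected $x$ has $b_i^y(k)\le b_i^x(k)$ for all $i,k$.
- *Anonymity*: permuting the agents permutes their allocations.
- *Group lower invariance*: reordering the agents' top $k$ objects does not change any probability at a rank greater than $k$.
- *Consistency*: when some agents leave with their allocations, the others keep theirs.

## 4 Justified cycles

The **burden** of a pair $(i,o)$ at $x$ is
$$\beta^x(i,o)=\big(r_{io},\,b_i^x(r_{io})\big).$$
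Burdens are compared lexicographically.

**Definition 1.** A **cycle** at $x$ consists of distinct agents $i_1,\dots,i_m$ and distinct objects $o_1,\dots,o_m$, with $m\ge2$, such that each $i_j$ holds $o_j$. To execute it, each $i_j$ gives up a small amount $\varepsilon$ of $o_j$ and receives $\varepsilon$ of $o_{j+1}$, with indices modulo $m$. The cycle is **justified** if
$$\max_j\beta^x(i_j,o_j)>\max_j\beta^x(i_j,o_{j+1}).$$

A cycle in which everyone receives a preferred object is justified. A justified cycle may also hurt some agents, provided they are less burdened than an agent it helps.

**Example 1.** Consider the standard problem with lists $1:abc$, $2:bca$ and $3:acb$. The assignments that avoid last choices give the agents their second choices with probabilities $(s,s,1-s)$, where $s\in[0,1]$. If $s<1/2$, the cycle that raises $s$ is justified. If $s>1/2$, the reverse cycle is justified. The Rawlsian assignment has $s=1/2$. ∎

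## 5 Results

### 5.1 Uniqueness

**Proposition 1.** *Each problem has exactly one assignment without a justified cycle. It is the unique Rawlsian assignment.*

*Proof.* Suppose $x$ has a justified cycle whose largest burden is $(k,b^*)$, and execute it. No $b_i(j)$ with $j>k$ changes, and no $b_i(k)>b^*$ changes. A value $b_i(k)$ rises only if $i$ receives her $k$-th choice. Such a value is below $b^*$, and it stays below $b^*$ for small $\varepsilon$. At least one value $b_i(k)=b^*$ falls. So $B^x$ decreases, and $x$ is not Rawlsian.

Now take any two assignments $x\ne y$. Let $k$ be the largest rank at which they differ. If $o$ is the $k$-th choice of $i$, then
$$b_i^x(k)-b_i^y(k)=x_{io}-y_{io}.$$
Among the pairs of rank $k$ at which $x$ and $y$ differ, choose one that maximizes $\max\{b_i^x(k),b_i^y(k)\}$. Call it **critical**. We claim:

$$\text{if $x$ exceeds $y$ at the critical pair, then $x$ has a justified cycle.}\tag{1}$$

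Draw an arc $o\to i$ when $x_{io}>y_{io}$, and an arc $i\to o$ when $y_{io}>x_{io}$. The numbers $|x_{io}-y_{io}|$ form a circulation, so the critical arc lies on a simple directed cycle. This is a cycle at $x$ in which the critical pair is given up. Every received pair either has rank below $k$, or has rank $k$ and $b_i^x(k)<b_i^y(k)$. In both cases its burden at $x$ is below that of the critical pair. This proves (1).

By symmetry, at least one of any two distinct assignments has a justified cycle. ∎

Proposition 1 contains Propositions 1–3 of DP. The condition ignores the agents' names, which gives anonymity. If $y$ sd-dominates $x$, then $x$ exceeds $y$ at the critical pair, which gives sd-efficiency.

### 5.2 Characterization

The **worst burden** of $x$ is the largest burden of a held pair.

**Definition 2.** A rule is **maximin** if it minimizes the worst burden in every problem with $d\ne0$.

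In a standard problem, a maximin rule minimizes the maximum rank, and then the largest probability with which anyone receives that rank. Nothing else is required.

A **truncation** of $x$ is obtained by choosing a cutoff $c_i\in\{0,\dots,n\}$ for each agent and setting $x_{io}=0$ whenever $r_{io}>c_i$.

**Definition 3.** A rule is **tail consistent** if the following holds. Whenever it selects $x$, and $x'$ is a truncation of $x$, it selects $x'$ in the problem with the same preferences and with the row and column sums of $x'$.

Restricting the cutoffs to $\{0,n\}$ gives ordinary consistency.

**Proposition 2.** *The Rawlsian rule is the only rule that is maximin and tail consistent.*

*Proof.* Let $x$ be Rawlsian and let $x'$ be a truncation of it. Pairs held at $x'$ have the same burden at $x$ and $x'$, and no pair has a smaller burden at $x'$. So a justified cycle at $x'$ would be justified at $x$. By Proposition 1, the Rawlsian rule is tail consistent.

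Next let $y\ne x$. By (1), $y$ exceeds $x$ at the critical pair. That pair is therefore held at $y$, with some burden $\beta^*$. If the worst burden of $x$ exceeds $\beta^*$, then $x$ and $y$ agree at the pair attaining it and at all larger ranks. That pair is then held at $y$ with the same burden. In either case the worst burden of $y$ is at least that of $x$. So the rule is maximin.

Conversely, suppose that a maximin and tail consistent rule selects an $x$ with a justified cycle. Let $\beta^*=(k,b^*)$ be the largest burden on the cycle, and let $E$ be the set of pairs on the cycle with this burden. All pairs in $E$ are given up.

Set to zero every entry of $x$ with burden at least $\beta^*$, except those in $E$. An agent's burdens increase strictly down her list, so the result $x'$ is a truncation. Pairs in $E$ and pairs with burden below $\beta^*$ keep their burdens. The rule selects $x'$ in the corresponding problem, and the worst burden of $x'$ is $\beta^*$.

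Execute the cycle at $x'$. The burdens in $E$ fall to $(k,b^*-\varepsilon)$. For small $\varepsilon$, all burdens below $\beta^*$ stay below it. So the worst burden falls, which contradicts maximin. By Proposition 1, the rule is Rawlsian. ∎

Neither axiom can be replaced by the four properties of DP taken together.

**Proposition 3.** *There is a non-Rawlsian rule that is sd-efficient, anonymous, group lower invariant and tail consistent. There is another that is sd-efficient, anonymous, group lower invariant, consistent and maximin. They differ from the Rawlsian rule in standard problems with three and four agents, respectively.*

## 6 Analysis for large markets

From now on problems are standard, $x$ is the Rawlsian assignment, and $r_{\max}$ is its maximum rank. The letters $c,C$ denote positive absolute constants that may change from line to line. Define
$$M_k=\sum_{(i,o):\,r_{io}>k}x_{io},\qquad Z_k=\#\{o:\min_i r_{io}>k\},\qquad \tau=\max_o\min_i r_{io}.$$
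Thus $M_k$ is the mass of agents who do worse than their $k$-th choice, and the average rank is $\frac1n\sum_{k\ge0}M_k$. Every object must be assigned. So *every* assignment has $M_k\ge Z_k$ and maximum rank at least $\tau$.

### 6.1 Uniform preferences

Let the lists be independent and uniformly random. Then $\mathbb EZ_k=n(1-k/n)^n$.

**Proposition 4.** *For all $1\le k\le n$,*
$$0\le\mathbb EM_k-n(1-k/n)^n\le Cnk^2e^{-2k}\qquad\text{and}\qquad\mathbb P(M_k\ne Z_k)\le Cnk^2e^{-2k}.$$
*For $C\le k\le\sqrt n$, the difference $\mathbb EM_k-n(1-k/n)^n$ is at least $cnk^2e^{-2k}$, under this or any other rule.*

Summing over $k$ gives the following.

**Corollary 1.** *The expected average rank of the Rawlsian assignment is bounded independently of $n$. With probability tending to one, it minimizes $M_k$ over all assignments simultaneously for every $k\ge\frac12\ln n+2\ln\ln n$.*

Let $\gamma=0.5772\ldots$ be Euler's constant, and put
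$$\Phi(u)=\sum_{j\ge1}\frac{\operatorname{Im}\big(e^{2\pi\mathrm iju}\,\Gamma(1-2\pi\mathrm ij)\big)}{\pi j}.$$

**Proposition 5.** *We have $\mathbb P(r_{\max}\ne\tau)=O(\ln^4n/n)$ and*
$$\mathbb Er_{\max}=\ln n+\gamma+\tfrac12+\Phi(\ln n)+O(\ln^4n/n).$$
*The function $\Phi$ has period one, is not constant, and satisfies $|\Phi|<1.1\cdot10^{-4}$.*

This replaces the bound in Proposition 9 of DP, which always exceeds $\ln n+1.77$.

### 6.2 Correlated preferences

In a **Plackett–Luce market**, each object has a weight $w_o>0$. Each agent independently builds her list from the top, choosing among the remaining objects with probability proportional to weight. Equal weights give the uniform model. The correlated simulations of DP use geometrically decreasing weights. We place no restriction on the weights, and they may depend on $n$.

**Proposition 6.** *In Plackett–Luce markets:*

1. *$\mathbb P(r_{\max}=\tau)\to1$ as $n\to\infty$, uniformly over all weights.*
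2. *For all $n$, $k$ and weights, $\mathbb EM_k\le C\big(\mathbb EZ_{\lfloor k/20\rfloor}+ne^{-n/20}\big)$. Consequently, the expected average rank of the Rawlsian assignment is at most an absolute constant times the expected minimum average rank.*

Part 1 does not extend to all i.i.d. preferences. Split the objects into two halves. Let each agent put the first half on top with probability $2/3$ and the second half on top otherwise, ordering each half uniformly. With high probability, $\tau=O(\ln n)$ but $r_{\max}>n/2$.

## 7 Concluding Remarks

The Rawlsian rule is the only tail consistent way to protect the worst-off agent. In the random markets studied here, this protection costs at most a constant factor in average rank. We have not optimized that constant. We also do not prove that the expected average rank converges in uniform markets, since the error in Proposition 4 is not small at the first few ranks. The existence and value of that limit remain open.

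## Appendix: Proofs

### A.1 Proof of Proposition 3

The *quadratic* rule minimizes $\sum_ib_i^x(k)^2$ successively for $k=n,\dots,2$. The *incremental* rule is defined like the Rawlsian rule, with $b_i^x(k)$ replaced by $1-d_i+x_{io}$, where $o$ is the $k$-th choice of $i$.

In both rules, stage $k$ determines the rank-$k$ probabilities uniquely, because averaging two different optima would be an improvement. Stage $k$ uses only the positions $k,\dots,n$ of the lists and treats agents symmetrically. So both rules are group lower invariant and anonymous. If $y$ sd-dominates $x$, then $y\le x$ at the largest rank where they differ, and $y$ is better at that stage. So both rules are sd-efficient.

*The quadratic rule is tail consistent.* Let $x'$ be a truncation of its outcome $x$, and suppose it selects $x'+\Delta\ne x'$ in the truncated problem. Let $k$ be the largest rank at which $\Delta\ne0$, and let $\Delta_i$ be the entry at the $k$-th choice of $i$. Then $\sum_ib_i^{x'}(k)\Delta_i<0$. We have $b_i^x(k)\le b_i^{x'}(k)$. The inequality is strict only if $c_i<k$, and in that case $\Delta_i\ge0$. Hence $\sum_ib_i^x(k)\Delta_i<0$. So $x+\varepsilon\Delta$ is feasible and better than $x$ for small $\varepsilon$, a contradiction.

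In Example 1 the quadratic rule minimizes $2s^2+(1-s)^2$. It selects $s=1/3$, so it is not Rawlsian.

*The incremental rule is consistent and maximin.* It is consistent because agents with fixed allocations do not affect its comparisons. It agrees with the Rawlsian rule at the minimal maximum rank and at all larger ranks, so it is maximin.

Take the lists $1:abdc$, $2:cbda$, $3:abcd$ and $4:cbad$. Both rules split $d$ equally between agents 1 and 2 and use no other rank above 2. This forces $x_{1b}+x_{3b}=1/2$. The Rawlsian rule sets $x_{1b}=0$, and the incremental rule sets $x_{1b}=1/4$. ∎

### A.2 Two graphs

Let $G_k$ be the bipartite graph joining each agent to her top $k$ objects, and write $N_k(\cdot)$ for neighborhoods in it. Let $D_k$ be the digraph with an arc $i\to o$ when $r_{io}\le k$, and an arc $o\to i$ when $i$ holds $o$. We use two facts.

**(F1)** If $i$ holds $o$ and $r_{io}>k$, then $D_k$ has no path from $i$ to $o$. Otherwise a shortest such path, closed by the arc $o\to i$, would be a justified cycle.

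**(F2)** Suppose the agents $S$ and objects $U$ form a *closed* set, meaning that no arc of $D_k$ leaves it. Then $N_k(S)\subseteq U$. Also $|U|\le|S|$, because all holders of objects in $U$ lie in $S$.

### A.3 Proof of Proposition 4

Let $Y_k$ count the objects that have a neighbor in $G_k$ and also a holder who ranks them worse than $k$. Then $Z_k\le M_k\le Z_k+Y_k$. For the upper bounds it suffices to show that $\mathbb EY_k\le Cnk^2e^{-2k}$. By enlarging $C$, we may assume $n>k\ge k_0$ for a large constant $k_0\ge30$.

**Step 1: levels.** The digraph $D_n$ is strongly connected. Let $\mathcal S_n=I\cup O$. For $j=n-1,\dots,1$, the set $\mathcal S_{j+1}$ is closed in $D_j$, so it contains a closed strongly connected component $\mathcal S_j$ of $D_j$. Define $\ell(v)\in\{0,\dots,n-1\}$ by requiring that $v\in\mathcal S_j$ exactly when $j>\ell(v)$. Closedness and (F1) give
$$r_{io}\le\ell(o)\ \Rightarrow\ \ell(i)\ge\ell(o),\qquad\quad x_{io}>0\ \Rightarrow\ \ell(o)\ge\ell(i)\ \text{ and }\ r_{io}\le\ell(o)+1.\tag{2}$$

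Suppose $\mathcal S_k$ has $s<n/2$ objects. Then $s\ge k$, and by (F2) some $s$ agents have their top $k$ choices among $s$ objects. The probability of this is at most
$$\sum_{k\le s<n/2}\binom ns^2\Big(\frac sn\Big)^{ks}\le\sum_{s\ge k}\big(e^22^{2-k}\big)^s\le e^{-2k}.$$
This case contributes at most $ne^{-2k}$ to $\mathbb EY_k$. From now on, assume that at most $n/2$ objects have level $k$ or more.

**Step 2: witnesses.** Let $o_0$ be counted by $Y_k$. By (2), $\ell(o_0)\ge k$. Start from $o_0$ and repeat two operations. For each included object $o$, include all agents with $r_{io}\le\ell(o)$. For each included agent, include all objects she holds. Let $T$ and $A$ be the resulting sets of objects and agents, of sizes $t$ and $a$.

By (2), levels never decrease in this process, so $t\le n/2$. Agents in $A$ hold only objects in $T$, so $1\le a\le t$. If $a=t$, then all holders of objects in $T$ lie in $A$. In particular $t\ge2$, since otherwise the neighbor of $o_0$ in $G_k$ would be its only holder.

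Thus $2\le t\le n/2$, $1\le a\le t$, and there are integers $\ell_o\in[k,n-1]$ for $o\in T$ such that:

- $r_{io}>\ell_o$ for all $i\notin A$ and $o\in T$;
- $A\cup T$ has a spanning tree whose edges satisfy $r_{io}\le\ell_o+1$;
- if $a=t$, one edge of this tree also satisfies $r_{io}>k$.

Call any pair $(A,T)$ with these properties a *witness*. Then $Y_k$ is at most the sum of $t$ over all witnesses.

**Step 3: counting.** For one uniform list with rank function $r$, any set of objects, and any integers $m_o\in[0,n]$,
$$\mathbb P\big(r(o)\le m_o\ \forall o\big)\le\prod_o\frac{m_o}n,\qquad\mathbb P\big(r(o)>m_o\ \forall o\big)\le\prod_o\Big(1-\frac{m_o}n\Big).$$
To see this, reveal the ranks in increasing order of $m_o$ for the first bound, and in decreasing order for the second.

We also use the classical formula for spanning trees of the complete bipartite graph on $A\cup T$:
$$\sum_{\text{trees}}\ \prod_{(i,o)\in\text{tree}}v_iu_o=\prod_iv_i\prod_ou_o\Big(\sum_iv_i\Big)^{t-1}\Big(\sum_ou_o\Big)^{a-1}.\tag{3}$$

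Put $h=\sum_o(\ell_o-k)$. The expected number of witnesses of sizes $(a,t)$ is at most
$$\frac{n^{t+a}}{t!\,a!}\sum_{(\ell_o)}\frac{a^{t-1}}{n^{t+a-1}}\prod_o(\ell_o+1)\Big(\sum_o(\ell_o+1)\Big)^{a-1}e^{-(1-t/n)(kt+h)}.$$
Here $\prod_o(\ell_o+1)\le(k+1)^te^{h/(k+1)}$, and the next factor is at most $(t(k+1))^{a-1}e^{h/(k+1)}$. The factors involving $h$ multiply to at most $e^{-h/4}$, whose sum over $(\ell_o)$ is at most $5^t$. Also $a^{t-1}t^{a-1}/(t!\,a!)\le e^{2t}/t^2$. The expectation is therefore at most
$$nt^{-2}(5e^2)^t(k+1)^{t+a-1}e^{-kt(1-t/n)}.\tag{4}$$

For $3\le t\le n/2$ we have $t(1-t/n)\ge2+t/10$. By concavity it is enough to check the two endpoints. These witnesses contribute at most
$$ne^{-2k}\sum_{t\ge3}\big(5e^2(k+1)^2e^{-k/10}\big)^t\le ne^{-2k}.$$

For $(a,t)=(1,2)$, the bound (4) is $O(nk^2e^{-2k})$.

For $(a,t)=(2,2)$, the distinguished edge has at most $h+1$ possible ranks. Each of the other two edges has at most $k+h+1$. The contribution is at most
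$$Cn\sum_{(\ell_o)}(h+1)(k+h+1)^2e^{-(1-2/n)(2k+h)}=O(nk^2e^{-2k}).$$
This proves the upper bounds.

**Step 4: the lower bound.** Let $P$ count the agents who are the only neighbor in $G_k$ of at least two objects. Every assignment has $M_k\ge Z_k+P$. By Bonferroni's inequality, for $k\le\sqrt n$,
$$\frac{\mathbb EP}n\ge\binom k2\Big(1-\frac k{n-1}\Big)^{2(n-1)}-2\binom k3\Big(1-\frac kn\Big)^{3(n-1)}\ge\binom k2e^{-2k-4}-2\binom k3e^{-3k+3}.$$
This is at least $ck^2e^{-2k}$ for large $k$. ∎

### A.4 Proof of Proposition 5

Vatutin and Mikhailov (1982) show that the number of elements missed by independent uniform $k$-subsets of an $n$-set is distributed as a sum of independent Bernoulli variables. Apply this to $Z_k$, and let $a_j$ be their means. Put $\zeta_k=\mathbb EZ_k$ and $\nu_k=ne^{-k}$. Then
$$0\le e^{-\zeta_k}-\mathbb P(Z_k=0)\le\sum_ja_j^2=\zeta_k^2-\mathbb E[Z_k(Z_k-1)].$$
For $1\le k<n$ we have $\nu_k(1-k^2/n)\le\zeta_k\le\nu_k$, and
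$$\mathbb E[Z_k(Z_k-1)]=\zeta_k^2\Big(1-\frac1n\Big)\Big(1-\frac k{(n-1)(n-k)}\Big)^n\ge\zeta_k^2\Big(1-\frac{5k^2}n\Big).$$
Since $\tau\le k$ exactly when $Z_k=0$,
$$\big|\mathbb P(\tau\le k)-e^{-\nu_k}\big|\le(5\nu_k^2+\nu_k)k^2/n.\tag{5}$$

Let $k_*=\lfloor\ln n-\ln\ln n\rfloor-1$. For large $n$ and $k\le k_*$, both $\mathbb P(\tau\le k)$ and $e^{-\nu_k}$ are at most $n^{-2}$. If $\tau\le k<r_{\max}$, then $M_k\ne Z_k$. By Proposition 4,
$$\mathbb P(r_{\max}\ne\tau)\le\mathbb E(r_{\max}-\tau)\le k_*n^{-2}+\sum_{k>k_*}Cnk^2e^{-2k}=O(\ln^4n/n).$$
Summing (5) over $k>k_*$ then gives
$$\mathbb Er_{\max}=\sum_{k\ge0}(1-e^{-\nu_k})+O(\ln^4n/n).$$

Let $W$ be a standard Gumbel variable, so that $1-e^{-\nu_k}=\mathbb P(\ln n+W>k)$. The last sum equals $\mathbb E\lceil\ln n+W\rceil+O(e^{-n})$. For non-integer $y$,
$$\lceil y\rceil=y+\frac12+\sum_{j\ge1}\frac{\sin(2\pi jy)}{\pi j},$$
and the partial sums of the series are uniformly bounded. Since $\mathbb EW=\gamma$ and $\mathbb Ee^{\mathrm isW}=\Gamma(1-\mathrm is)$, taking expectations gives the formula. The claims about $\Phi$ follow from $|\Gamma(1+\mathrm is)|^2=\pi s/\sinh(\pi s)$. ∎

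### A.5 Proof of Proposition 6

For one Plackett–Luce list, let $p_k(o)=\mathbb P(r(o)\le k)$ and $p_k(T)=\sum_{o\in T}p_k(o)$. Write $w(T)$ for the total weight of $T$.

**Lemma 1.**

- **(a)** $\mathbb P(r(o)\le m_o\ \forall o\in T)\le|T|!\prod_{o\in T}p_{m_o}(o)$.
- **(b)** $\mathbb P(r(o)>k\ \forall o\in T)\le1/(1+p_k(T))$.
- **(c)** $1-p_{jk}(o)\le(1-p_k(o))^j$.
- **(d)** *Let $k\le s\le n/4$ and $|U|\le s$. Let $X$ count the top $k$ objects outside $U$. Let $L_s$ be the set of the $n-2s$ lightest objects, and put $\mu_s=p_k(L_s)$. For $0<z<1$,*
$$\mathbb Ez^X\le\big(1-(1-z)\mu_s/k\big)^k.$$

*Proof.* Given the first $j$ draws, the rest of the list is distributed as a fresh list with those objects deleted. A remaining object with rank $r'$ in the fresh list has actual rank between $r'$ and $r'+j$.

For (a), fix the order in which the objects of $T$ appear. Condition on the history at each appearance and use $r\ge r'$. Then sum over the orders.

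For (b), let $\pi$ be the probability in question. By $r\ge r'$, the top $k$ contain $j$ or more members of $T$ with probability at most $(1-\pi)^j$. Summing over $j$ gives $p_k(T)\le(1-\pi)/\pi$.

For (c), use $r\le r'+j$. An undrawn object appears within the next $k$ draws with conditional probability at least $p_k(o)$.

For (d), generate the list by independent exponential clocks $\xi_o$ with rates $w_o$. Advancing the clocks in $U$, or delaying the others, cannot increase $X$. So we may take $U$ to be the $s$ heaviest objects.

Until their $k$-th ring, the clocks outside $U$ ring at total rate at least $v=w(L_s)$. We may therefore delay their first $k$ rings to the first $k$ points of a Poisson process of rate $v$, independent of the clocks in $U$. Let $X_j$ count the Poisson points among the first $j$ events of this modified process. Then $X_k\le X$. Let $\theta\le\theta'$ be the times of the $k$-th event before and after the modification. By optional stopping,
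$$\mathbb EX_k=v\,\mathbb E\theta'\ge\sum_{o\in L_s}w_o\,\mathbb E\min(\xi_o,\theta)=\mu_s.$$

Let $R_j\subseteq U$ be the clocks that have not rung after $j$ events. From state $R$, the next event is $o\in R$ with probability $w_o/(v+w(R))$. It is a Poisson point with probability $\alpha(R)=v/(v+w(R))$. Let $f(R,m)$ be the value of $\mathbb Ez^{X_m}$ when the process starts from $R$. The first $m-1$ events other than the ring of $o$ are among the first $m$ events. Hence
$$f(R\setminus\{o\},m-1)\ge f(R,m).$$

Fix $j$, and let $Q$ be the law of the first $j$ events reweighted by $z^{X_j}/\mathbb Ez^{X_j}$. Under $Q$, in state $R$ with $m$ steps left, $o$ rings next with probability
$$\frac{w_o}{v+w(R)}\cdot\frac{f(R\setminus\{o\},m-1)}{f(R,m)}\ge\frac{w_o}{v+w(R')}\qquad\text{for every }R'\supseteq R.$$
We can thus couple the two chains so that whenever the original chain removes a clock still present under $Q$, the $Q$-chain removes it too. The state under $Q$ then stays contained in the original state. So $\mathbb E_Q\alpha(R_j)\ge\mathbb E\alpha(R_j)$, and
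$$\frac{\mathbb Ez^{X_{j+1}}}{\mathbb Ez^{X_j}}=1-(1-z)\,\mathbb E_Q\alpha(R_j)\le1-(1-z)\,\mathbb E\alpha(R_j).$$
Multiply over $0\le j<k$ and apply the AM–GM inequality, using $\sum_{j<k}\mathbb E\alpha(R_j)=\mathbb EX_k\ge\mu_s$. ∎

Fix $k$, and put $\lambda_o=np_k(o)$ and $\delta=1/50$. Choose a constant $K$ with $(1+K\delta/2)^\delta\ge4e$. Call $k$ *dense* if at most $\delta n/2$ objects have $\lambda_o<K$.

**Lemma 2.**

- **(a)** *Let $t^*$ be the largest size of a set $T\subseteq O$ with $|N_k(T)|\le|T|\le\delta n$. Then $\mathbb Et^*\le e^2\sum_oe^{-0.3\lambda_o}+e^{-0.1n}$.*
- **(b)** *If $k$ is dense, then with probability at least $1-e^{-n}$ the graph $G_k$ has an edge between every set of at least $\delta n$ agents and every set of at least $\delta n$ objects.*
- **(c)** *Let $F_s$ be the event that some set $S$ of $s$ agents has $|N_k(S)|\le s$. For $1\le s\le\delta n$ and $0<z<1$,*
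$$\mathbb P(F_s)\le\Big[\frac{en}{sz}\exp\Big(-(1-z)\mu_s-\frac{(1-z)^2\mu_s^2}{2s}\Big)\Big]^s.$$

*Proof.* (a) The variable $|N_k(T)|$ is binomial. By Lemma 1(b), its success probability is at least $\frac12\min(p_k(T),1)$. Markov's inequality for $e^{-|N_k(T)|}$ gives
$$\mathbb P\big(|N_k(T)|\le|T|\big)\le e^{|T|}\big(e^{-0.3np_k(T)}+e^{-0.3n}\big).$$
Multiply by $e^{|T|}$ and sum over $|T|\le\delta n$:
$$\mathbb Ee^{t^*}\le\prod_o\big(1+e^2e^{-0.3\lambda_o}\big)+(e^3/\delta)^{\delta n}e^{-0.3n}.$$
The last term is at most $e^{-0.1n}$. Now apply Jensen's inequality.

(b) Every $T$ with $|T|\ge\delta n$ has $p_k(T)\ge K\delta/2$. By Lemma 1(b), the failure probability is at most $4^n(1+K\delta/2)^{-\delta n}\le e^{-n}$.

(c) The event is empty if $s<k$. Otherwise fix $S$ and reveal its agents' top-$k$ lists one at a time. While their union has at most $s$ objects, Lemma 1(d) applies to the number of new objects in the next list. Hence
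$$\mathbb P(|N_k(S)|\le s)\le z^{-s}\big(1-(1-z)\mu_s/k\big)^{ks}.$$
Use $1-y\le e^{-y-y^2/2}$, $k\le s$ and $\binom ns\le(en/s)^s$. ∎

**Proof of Part 1.** All estimates below are uniform in the weights. Let $\omega=\ln\ln n$, and let $k$ be the least integer with $\mathbb EZ_k\le\omega$.

*Step 1: $\tau\ge k$ with high probability.* Let $Z'$ count the objects that are isolated in $G_{k-1}$ and have $p_{k-1}(o)\le2\ln n/n$. Then $\mathbb EZ'\ge\omega-1/n$. Take two objects with such probabilities $p,p'$. By Lemma 1(a), both are isolated with probability at most
$$(1-p-p'+2pp')^n=(1+o(1))(1-p)^n(1-p')^n.$$
Chebyshev's inequality gives $\mathbb P(Z'=0)\to0$.

The Rawlsian assignment minimizes the maximum rank, so it remains to find a perfect matching in $G_\tau$. Suppose $\tau\ge k$ and there is none. By Hall's theorem, some set of $t$ objects has fewer than $t$ neighbors in $G_\tau$, and hence in $G_k$.

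*Step 2: excluding $t>n^{0.8}$.* Put $u_o=\min(\lambda_o,2\ln n)$. For large $n$ and $\lambda_o\le2\ln n$, we have $e^{-\lambda_o}\le2(1-\lambda_o/n)^n$. With Hölder's inequality, this gives
$$\sum_oe^{-\rho u_o}\le3\omega\,n^{1-\rho}\qquad(0<\rho\le1).\tag{6}$$
So $k$ is dense, and $\mathbb Et^*=O(\omega n^{0.7})$. With high probability, Lemma 2(a) excludes $n^{0.8}<t\le\delta n$, and Lemma 2(b) excludes $\delta n\le t\le(1-\delta)n+1$.

Any larger $t$ implies $F_s$ with $s=n-t+1\le\delta n$. Jensen's inequality on $L_s$, together with (6) for $\rho=1$, gives
$$\mu_s\ge(1-2s/n)\ln n-\ln(6\omega).$$
Take $z=1/\ln n$ in Lemma 2(c). The bracket is at most
$$C\omega\ln n\cdot n^{2s/n}\cdot\frac1s\exp\Big(-\frac{\ln^2n}{10s}\Big).$$
For $s\le n/\ln n$ this is $O(\omega/\ln n)$, because $s^{-1}e^{-y/s}\le1/y$ for $y>0$. For larger $s\le\delta n$ it is $O(n^{-1/2})$. Hence $\sum_s\mathbb P(F_s)\to0$.

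*Step 3: excluding $t\le n^{0.8}$.* Take independent variables $\eta_{io}$, uniform on $(0,1)$, and set
$$V_{io}=n\big[(1-\eta_{io})\,p_{r_{io}-1}(o)+\eta_{io}\,p_{r_{io}}(o)\big].$$
Each $V_{io}$ is uniform on $[0,n]$. For a fixed object, a better rank gives a smaller value. Conditioning on the $\eta_{io}$ in Lemma 1(a) shows that, for fixed thresholds $y_o\in[0,n]$,
$$\mathbb P(V_{io}\le y_o\ \forall o\in T)\le|T|!\prod_{o\in T}\frac{y_o}n.\tag{7}$$

Let $v_o=\max(u_o,\min_iV_{io})$, and let the graph $H$ join $i$ to $o$ when $V_{io}\le v_o$. Then $H$ has no isolated object, and $H\subseteq G_\tau$ when $\tau\ge k$. With probability at least $1-1/n$, every $v_o$ is at most $2\ln n$. We work on this event.

A set violating Hall's condition in $G_\tau$ contains a minimal set $T$ violating it in $H$. Write $t=|T|$ for this minimal set, so that $2\le t\le n^{0.8}$. Its neighborhood $A$ in $H$ has exactly $t-1$ agents, and $A\cup T$ is connected. Put $\ell_o=\lfloor v_o\rfloor\in(u_o-1,\,2\ln n]$. Then $V_{io}>\ell_o$ for all $i\notin A$ and $o\in T$. Also, $A\cup T$ has a spanning tree whose edges satisfy $V_{io}\le2\ln n$.

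We take a union bound over $T$, $(\ell_o)$, $A$ and the tree. Let $y=\sum_o\ell_o/n=o(1)$. By (7) and Bonferroni's inequality, the condition on the agents outside $A$ has probability at most
$$(1-y+y^2)^{n-t+1}\le e^{-0.9\sum_o\ell_o}.$$
By (6), the sum of this bound over $T$ and $(\ell_o)$ is at most $n^{0.2t}/t!$.

By (7), a tree with agent degrees $(g_i)$ has probability at most $(2\ln n/n)^{2t-2}\prod_ig_i!$. By (3), there are $t^{t-2}(t-1)!/\prod_i(g_i-1)!$ trees with these degrees. There are at most $4^t$ degree sequences, and $\prod_ig_i\le2^{t-1}$. The total probability is therefore at most
$$\sum_{t\ge2}\frac{n^{0.2t}}{t!}\cdot\frac{n^{t-1}}{(t-1)!}\cdot8^tt^{t-2}(t-1)!\Big(\frac{2\ln n}n\Big)^{2t-2}\le n\sum_{t\ge2}\big(32e\,n^{-0.8}\ln^2n\big)^t\to0.\qquad∎$$

**Proof of Part 2.** The case $k=0$ is trivial. For $k\ge1$, put $\Psi_k=\sum_oe^{-0.1\lambda_o}$, and note that $\Psi_k\ge ne^{-0.1n}$. We first show that $\mathbb EM_k\le C\Psi_k$. If $k$ is not dense, then $\Psi_k\ge cn$ and this is immediate. So let $k$ be dense, and suppose the event of Lemma 2(b) holds.

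Order the strongly connected components of $D_k$ so that every initial segment is closed. Consider the first component at which the cumulative number of agents reaches $\delta n$. Let $S$ be the agents in earlier components, and let $T$ be the objects in later components.

By (F2), $|N_k(S)|\le|S|<\delta n$. The initial segment ending with the chosen component has at least $\delta n$ agents and no edge of $G_k$ to $T$. So $|T|<\delta n$. Applying (F2) to that segment and taking complements gives $|N_k(T)|\le|T|$.

If $i$ holds $o$ and $r_{io}>k$, then by (F1) the component of $i$ strictly precedes that of $o$. Hence $i\in S$ or $o\in T$, and $M_k\le|S|+|T|$. Let $s^*$ be the largest $s\le\delta n$ for which $F_s$ occurs, or zero if there is none. We have shown that
$$\mathbb EM_k\le\mathbb Es^*+\mathbb Et^*+ne^{-n}.$$
By Lemma 2(a), the last two terms are $O(\Psi_k)$.

Let $L$ be the $\lceil n/2\rceil$ lightest objects, and put $B=2en\,e^{-p_k(L)/2}$. Lemma 2(c) with $z=1/2$ gives $\mathbb P(F_s)\le(B/s)^s$. Hence
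$$\mathbb Es^*\le4B+B\sum_{s\ge1}4^{-(s-1)}\le6B.$$
By Jensen's inequality, $B\le4e\sum_{o\in L}e^{-\lambda_o/4}\le4e\Psi_k$. Thus $\mathbb EM_k\le C\Psi_k$.

If $p_k(o)\ge1/2$, then $e^{-0.1\lambda_o}\le e^{-n/20}$. Otherwise $e^{-2p_k(o)}\le1-p_k(o)$, and Lemma 1(c) gives
$$e^{-0.1\lambda_o}\le(1-p_k(o))^{n/20}\le\big(1-p_{\lfloor k/20\rfloor}(o)\big)^n.$$
So $\Psi_k\le\mathbb EZ_{\lfloor k/20\rfloor}+ne^{-n/20}$, which proves the stated bound.

Finally, sum over $0\le k<n$. The total rank of every assignment is at least $\sum_{k\ge0}Z_k\ge n$, and $n^2e^{-n/20}=O(1)$. The comparison of average ranks follows. ∎
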